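\documentclass[UKenglish,a4paper,cleveref]{lipics-v2021}

\usepackage{booktabs,mathtools,tikz}

\title{A Short Proof for the Fr\'echet Distance Between Uncertain Curves in One Dimension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Uncertain Curves in One Dimension}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Fr\'echet distance, uncertain curves, dynamic programming}

\hideLIPIcs
\nolinenumbers

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\fr}{d_\mathrm{F}}
\newcommand*{\frmin}{\fr^{\,\min}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\V}{\mathcal{V}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Fd}{\mathcal{F}_{\delta}}
\newcommand*{\concat}{\sqcup}
\newcommand*{\xmin}{x_{\min}}
\newcommand*{\xmax}{x_{\max}}
\newcommand*{\ymin}{y_{\min}}
\newcommand*{\ymax}{y_{\max}}

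\begin{document}
\maketitle

\begin{abstract}
We revisit the Fr\'echet distance between two curves on the real line when every vertex is only
known to lie in an interval.
Buchin, L\"offler, Ophelders, Popov, Urhausen, and Verbeek decide in time \(\Theta(mn)\), for curves
with \(m\) and \(n\) vertices, whether some choice of the vertices brings the distance down to a
given threshold.
Their algorithm propagates planar regions, and a long case analysis shows that the regions keep
constant complexity.

We give a short, self-contained proof of this theorem that needs no analysis of the shapes of the
regions.
We show that two extreme coordinates of each region determine everything that is computed from it,
so eight numbers per pair of vertices suffice.
The same recurrences apply when each vertex lies in a finite union of intervals.
\end{abstract}

\section{Introduction}
The \emph{Fr\'echet distance} compares two curves while respecting the order of their points.
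Put a person on one curve and a dog on the other, and let both travel to the far end, pausing
whenever they like but never retracing their steps.
The distance is the length of the shortest leash that permits such a walk.
For polygonal curves with \(m\) and \(n\) vertices, Alt and Godau~\cite{alt} test a given leash
length in time \(O(mn)\) by propagating reachability through the cells of the \emph{free-space
diagram.}

When the vertices come from measurements, we may know only an \emph{uncertainty region} for each of
them.
The \emph{lower bound} problem asks how small the distance can become if we are allowed to select
one point from every region.
Ahn et al.~\cite{ahn} solve it in polynomial time for the discrete Fr\'echet distance.
For the continuous distance, Buchin, Fan, L\"offler, Popov, Raichel, and Roeloffzen~\cite{icalp}
give a polynomial-time algorithm for finite regions and prove NP-hardness for line segments in~2D.

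Buchin, L\"offler, Ophelders, Popov, Urhausen, and Verbeek~\cite{source} settle the case of
intervals in~1D: the decision problem can be solved in time \(\Theta(mn)\).
For \(m = n\), a strongly subquadratic algorithm would refute the strong exponential-time
hypothesis, even without uncertainty~\cite{seth}.
The algorithm of~\cite{source} attaches four planar regions to each pair of vertices, recording
where the person and the dog can be, and propagates them using Minkowski sums, unions, and
intersections.
The difficulty is that repeated unions might produce ever more complicated regions.
Four lemmas exclude this by following how the regions meet and which staircase shapes they can form
over successive cells.\footnote{Our description follows the arXiv version of~\cite{source}.
That paper also treats the upper bound problem and the weak Fr\'echet distance, which we do not
revisit.}
We are not aware of a different proof in the literature.

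We prove the same theorem without that analysis.
Suppose the dog is at a vertex and the person is heading for their next vertex.
If that vertex is within reach of the leash, the dog can \emph{wait,} so that both stand at vertices
at the same time.
Otherwise, the person has to \emph{pull} the dog, and then it no longer matters where on their edge
the person was.
This one distinction expresses every region directly through a few extreme coordinates of earlier
regions, so complexity has no way to accumulate.
We prove the recurrences in \cref{sec:rec} and turn them into an algorithm in \cref{sec:alg}.
They do not require the uncertainty regions to be connected, which gives the last row of
\cref{tab:results}.

\begin{table}
\centering
\caption{Deciding the lower bound Fr\'echet distance in~1D.}
\label{tab:results}
\begin{tabular}{l l l l}
\toprule
Uncertainty regions & Time & Kept per pair of vertices & Reference\\
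\midrule
intervals & \(\Theta(mn)\) & four planar regions & \cite{source}\\
intervals & \(\Theta(mn)\) & eight numbers & \cref{thm:main}\\
unions of \(k\) intervals & \(O(k(m + n)^2)\) & eight numbers & \cref{cor:unions}\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients come from earlier work, although we prove them again.
\Cref{lem:cell} is the cell propagation of Alt and Godau~\cite{alt}.
The regions and most of the notation are those of~\cite{source}, where it is also observed that
crossing a cell to the opposite side contributes only a half-plane; \cref{lem:corner} is essentially
this observation.
Our contribution is \cref{lem:side}, together with its consequence that the regions need not be
stored.
Moving matched points to vertices is a familiar device for precise curves in~1D, used for example by
Bringmann and K\"unnemann~\cite{bringmann} and by Blank and Driemel~\cite{blank}; we do not rely on
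their results.

\section{Preliminaries}
We write \([n]\) for \(\{1, \dots, n\}\).
A sequence of reals \(\pi = \langle p_1, \dots, p_m\rangle\) defines a \emph{curve}
\(\pi \colon [1, m] \to \R\) that has \(\pi(i) = p_i\) and is linear between consecutive integers.
Appending a vertex \(x\) gives the curve \(\pi \concat x\).
Edges may have length zero, and `between' always allows equality.

A \emph{matching} of curves \(\pi\) and \(\sigma\) with \(m\) and \(n\) vertices is a pair of
continuous non-decreasing surjections \(\alpha \colon [0, 1] \to [1, m]\) and
\(\beta \colon [0, 1] \to [1, n]\).
Its \emph{cost} is \(\max_t \lvert\pi(\alpha(t)) - \sigma(\beta(t))\rvert\).
The Fr\'echet distance \(\fr(\pi, \sigma)\) is the least cost of a matching; for polygonal curves,
this minimum is attained~\cite{alt}.
Moving every vertex by at most \(\varepsilon\) changes every cost by at most \(2\varepsilon\), so
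\(\fr\) is continuous in the vertices.

An \emph{uncertain curve} \(\U = \langle u_1, \dots, u_m\rangle\) of length \(m\) is a sequence of
non-empty compact subsets of \(\R\); it is \emph{imprecise} if all of them are intervals.
Its prefix of length \(i\) is \(\U_i\).
We write \(\pi \Subset \U\), and call \(\pi = \langle p_1, \dots, p_m\rangle\) a \emph{realisation,}
if \(p_i \in u_i\) for all \(i\).
The lower bound Fr\'echet distance is
\[\frmin(\U, \V) = \min_{\pi \Subset \U,\, \sigma \Subset \V} \fr(\pi, \sigma)\,.\]
Adding, subtracting, and comparing reals takes constant time.

\section{Lower Bound Fr\'echet Distance: Recurrences}\label{sec:rec}
The question we want to answer is the following.
\begin{problem}
The input consists of uncertain curves \(\U = \langle u_1, \dots, u_m\rangle\) and
\(\V = \langle v_1, \dots, v_n\rangle\) in~1D and a number \(\delta \geq 0\).
Is \(\frmin(\U, \V) \leq \delta\)?
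\end{problem}
Abbreviate \(\fr(\pi, \sigma) \leq \delta\) to \(\pi \sim \sigma\).
The person walks on \(\U\) and the dog on \(\V\), and a point \((x, y)\) stands for the person being
at \(x\) and the dog at \(y\).
Let
\[\Fd = \{(x, y) \in \R^2 \mid \lvert x - y\rvert \leq \delta\}\,,\qquad
I_i = (u_i \times \R) \cap \Fd\,,\qquad J_j = (\R \times v_j) \cap \Fd\,.\]
We begin with a single cell of the free-space diagram of two precise curves.

\begin{lemma}\label{lem:cell}
Let \(\pi\) and \(\sigma\) be curves that end at \(p\) and \(q\).
Then \(\pi \concat x \sim \sigma \concat y\) if and only if \((x, y) \in \Fd\) and at least one of
the following holds:
\begin{enumerate}[(A)]
\item \(\pi \sim \sigma \concat y'\) for some \(y'\) between \(q\) and \(y\);
\item \(\pi \concat x' \sim \sigma\) for some \(x'\) between \(p\) and \(x\).
\end{enumerate}
\end{lemma}
\begin{proof}
Take a matching of \(\pi \concat x\) and \(\sigma \concat y\) of cost at most \(\delta\).
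It matches the endpoints, so \((x, y) \in \Fd\).
Stop it at the first moment when both walkers are on their last edges.
One of them is then at the start of that edge, which gives~(A) or~(B).

Conversely, a matching for~(A) or~(B) brings both walkers onto their last edges.
Let them finish at constant speeds, arriving together.
Their pair of positions traces a segment with both endpoints in the convex set \(\Fd\), so it stays
in \(\Fd\).
\end{proof}

\subparagraph{Reachable regions.}
Fix \(i \in [m]\) and \(j \in [n]\).
Let \(\pi\) and \(\sigma\) range over the realisations of \(\U_i\) and \(\V_j\); from here on, \(p\)
and \(q\) denote the last vertices of \(\pi\) and \(\sigma\).
Define
\begin{alignat*}{2}
C_{i, j} &= \{(p, q) \mid \pi \sim \sigma\}\,,\\
U_{i, j} &= \{(p, y) \mid \pi \sim \sigma \concat y,\ y \geq q\}\,,\qquad&
D_{i, j} &= \{(p, y) \mid \pi \sim \sigma \concat y,\ y \leq q\}\,,\\
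R_{i, j} &= \{(x, q) \mid \pi \concat x \sim \sigma,\ x \geq p\}\,,\qquad&
L_{i, j} &= \{(x, q) \mid \pi \concat x \sim \sigma,\ x \leq p\}\,.
\end{alignat*}
In the \emph{corner region} \(C_{i, j}\), both walkers are at vertices.
In the four \emph{side regions,} one of them has set out on a new edge: the dog up or down, or the
person right or left.
See \cref{fig:cell}.
Our goal is to test whether \(C_{m, n} \neq \emptyset\).

For a region \(Z\), let \(\xmin(Z)\), \(\xmax(Z)\), \(\ymin(Z)\), and \(\ymax(Z)\) be the extreme
coordinates of its points, with \(\min\emptyset = \infty\) and \(\max\emptyset = -\infty\).
They are attained if \(Z \neq \emptyset\): by continuity of \(\fr\), each region is the projection
of a compact set of vertex tuples.

\begin{figure}
\begin{minipage}[b]{.46\linewidth}
\centering
\begin{tikzpicture}
\draw[gray] (0, 0) rectangle (3, 3);
\fill (3, 0) circle[radius=2pt] (3, 3) circle[radius=2pt];
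\node[left] at (0, 2) {\(U_{i, j}\)};
\node[right] at (3, 1.5) {\(U_{i + 1, j}\)};
\node[below] at (.9, 0) {\(R_{i, j}\)};
\node[below] at (3, 0) {\(C_{i + 1, j}\)};
\node[above] at (3, 3) {\(C_{i + 1, j + 1}\)};
\draw[thick,->] (0, 2) -- node[above] {(a)} (2.95, 2.5);
\draw[very thick,blue,->] (3, 0) -- node[left] {(b)} (3, .9);
\draw[thick,red,->] (.9, 0) -- node[above left] {(c)} (2.95, 1.8);
\end{tikzpicture}
\subcaption{Three ways to reach a side of a cell in the free-space diagram.}
\label{fig:cell}
\end{minipage}\hfill
\begin{minipage}[b]{.5\linewidth}
\centering
\begin{tikzpicture}
\fill[gray!15] (-2, -1) -- (0, -1) -- (3.6, 2.6) -- (1.6, 2.6) -- cycle;
\fill[blue!25] (-.4, 0) -- (1, 0) -- (1, 2) -- (-.4, .6) -- cycle;
\fill[red!25] (1, 0) -- (3.6, 2.6) -- (1.6, 2.6) -- (1, 2) -- cycle;
\draw[gray] (-2, -1) -- (1.6, 2.6) (0, -1) -- (3.6, 2.6);
\draw[dashed] (1, -1) node[right] {\(x = q + \delta\)} -- (1, 2.6);
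\fill (-.4, 0) circle[radius=2pt] node[below] {\((x', q)\)};
\node at (.4, .6) {wait};
\node at (1.8, 1.8) {pull};
\node at (-1.25, -.78) {\(\Fd\)};
\end{tikzpicture}
\subcaption{Moving right and up from \((x', q) \in R_{i, j}\).
The red part does not depend on \(x'\).}
\label{fig:split}
\end{minipage}
\caption{The cases of \cref{lem:side}.}
\end{figure}

\subparagraph{Propagation.}
A corner region is determined by four numbers from the cell before it.

\begin{lemma}\label{lem:corner}
For \(i \in [m - 1]\) and \(j \in [n - 1]\), the region \(C_{i + 1, j + 1}\) consists of the points
\((x, y) \in I_{i + 1} \cap J_{j + 1}\) that satisfy at least one of
\[y \geq \ymin(U_{i, j})\,,\qquad y \leq \ymax(D_{i, j})\,,\qquad
x \geq \xmin(R_{i, j})\,,\qquad x \leq \xmax(L_{i, j})\,.\]
\end{lemma}
\begin{proof}
By \cref{lem:cell}, the region consists of the points of \(I_{i + 1} \cap J_{j + 1}\) for which~(A)
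or~(B) holds with some \(\pi \Subset \U_i\) and \(\sigma \Subset \V_j\).
We can satisfy~(A) with \(q \leq y' \leq y\) exactly when \(U_{i, j}\) has a point \((p, y')\) with
\(y' \leq y\), which is the first inequality.
In the same way, (A) with \(q \geq y' \geq y\) is the second inequality, and (B) gives the other
two.
\end{proof}

The next lemma is the heart of the proof; \cref{fig:split} illustrates the argument.

\begin{lemma}\label{lem:side}
For \(i \in [m - 1]\) and \(j \in [n]\), the region \(U_{i + 1, j}\) consists of the points
\((x, y) \in I_{i + 1}\) that satisfy at least one of the following:
\begin{enumerate}[(a)]
\item \(y \geq \ymin(U_{i, j})\) \hfill (the dog continues);
\item \((x, q) \in C_{i + 1, j}\) for some \(q \leq y\) \hfill (the dog waits);
\item \(x \geq \ymin(R_{i, j}) + \delta\) \hfill (the dog is pulled).
\end{enumerate}
\end{lemma}
\begin{proof}
By \cref{lem:cell}, the region consists of the points of \(I_{i + 1}\) for which~(A) or~(B) holds
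with some \(\pi \Subset \U_i\) and \(\sigma \Subset \V_j\) such that \(q \leq y\).
As in the previous proof, option~(A) is equivalent to~(a).
We show that option~(B) is equivalent to `(b) or~(c)'.

Suppose that \(\pi \concat x' \sim \sigma\), where \(x'\) is between \(p\) and \(x\), and
\(q \leq y\).
Then \(\lvert x' - q\rvert \leq \delta\) and \(x \geq y - \delta \geq q - \delta\).
\begin{itemize}
\item If \(x \leq q + \delta\), both \(x'\) and \(x\) are within \(\delta\) of \(q\), so the dog can
wait at \(q\) while the person walks on from \(x'\) to \(x\).
Thus \(\pi \concat x \sim \sigma\), and (b) holds.
\item If \(x > q + \delta\), then \(x > x'\).
Since \(x'\) is between \(p\) and \(x\), this forces \(p \leq x'\).
Thus \((x', q) \in R_{i, j}\), and (c) holds.
\end{itemize}

Conversely, (b) gives~(B) with \(x' = x\).
If (c) holds, choose \((x', q) \in R_{i, j}\) with \(q + \delta \leq x\), along with realisations
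\(\pi\) and \(\sigma\) that put this point in \(R_{i, j}\).
Then \(\pi \concat x' \sim \sigma\),
\[p \leq x' \leq q + \delta \leq x\,,\qquad\text{and}\qquad q \leq x - \delta \leq y\,,\]
so (B) holds with \(q \leq y\).
\end{proof}
Negating all coordinates exchanges \(U\) with \(D\) and \(R\) with \(L\).
Swapping the curves exchanges \(U\) with \(R\) and \(D\) with \(L\).
So \cref{lem:side} describes all four side regions.

\subparagraph{Base case.}
For \(X \subseteq \R\), let \(X^\delta = \{x + z \mid x \in X,\ \lvert z\rvert \leq \delta\}\).
We have \(\langle p\rangle \sim \sigma\) exactly when all vertices of \(\sigma\) are within
\(\delta\) of \(p\).
Therefore,
\begin{equation}\label{eq:base}
\begin{aligned}
C_{1, j} &= \big((u_1 \cap v_1^\delta \cap \dots \cap v_j^\delta) \times v_j\big) \cap \Fd\,,\\
C_{i, 1} &= \big(u_i \times (v_1 \cap u_1^\delta \cap \dots \cap u_i^\delta)\big) \cap \Fd\,.
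\end{aligned}
\end{equation}
For the same reason, \(U_{1, j}\) consists of the points \((x, y) \in I_1\) with
\((x, q) \in C_{1, j}\) for some \(q \leq y\).
In other words, \cref{lem:side} also holds for \(i = 0\) if we declare all regions with an
index~\(0\) to be empty.
The same goes for its symmetric versions.

\section{Lower Bound Fr\'echet Distance: Algorithm}\label{sec:alg}
\Cref{lem:corner,lem:side} refer to earlier side regions only through \(\xmin\) and \(\ymin\) for
\(U\) and \(R\), and through \(\xmax\) and \(\ymax\) for \(D\) and \(L\).
Call these eight numbers for the indices \((i, j)\) the \emph{record} of \((i, j)\).
Our algorithm fills an \(m \times n\) table of records.

\subparagraph{Computing a record.}
We first obtain \(C_{i, j}\), from~\eqref{eq:base} if \(i = 1\) or \(j = 1\), and from
\cref{lem:corner} and the record of \((i - 1, j - 1)\) otherwise.
Using the records of \((i - 1, j)\) and \((i, j - 1)\), we then form the sets
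\begin{alignat*}{3}
U' &= C_{i, j} \cup \{(x, y) \in I_i &&\mid y \geq \ymin(U_{i - 1, j})
    &&\ \text{ or }\ x \geq \ymin(R_{i - 1, j}) + \delta\}\,,\\
D' &= C_{i, j} \cup \{(x, y) \in I_i &&\mid y \leq \ymax(D_{i - 1, j})
    &&\ \text{ or }\ x \leq \ymax(L_{i - 1, j}) - \delta\}\,,\\
R' &= C_{i, j} \cup \{(x, y) \in J_j &&\mid x \geq \xmin(R_{i, j - 1})
    &&\ \text{ or }\ y \geq \xmin(U_{i, j - 1}) + \delta\}\,,\\
L' &= C_{i, j} \cup \{(x, y) \in J_j &&\mid x \leq \xmax(L_{i, j - 1})
    &&\ \text{ or }\ y \leq \xmax(D_{i, j - 1}) - \delta\}\,.
\end{alignat*}
By \cref{lem:side}, we have \(U' \subseteq U_{i, j}\), and every other point of \(U_{i, j}\) lies
vertically above a point of \(C_{i, j} \subseteq U'\).
Hence \(U'\) and \(U_{i, j}\) have the same \(\xmin\) and \(\ymin\).
By symmetry, \(D'\), \(R'\), and \(L'\) supply the other six numbers of the record.
We store the record and discard the sets.

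\subparagraph{Running time.}
Let the curves be imprecise.
The formulas present \(C_{i, j}\) as a union of at most four \emph{pieces} \((X \times Y) \cap \Fd\),
and each primed set as a union of at most six.
Here \(X\) and \(Y\) are closed intervals, possibly empty or unbounded.
The projections of a piece onto the two axes are the intervals
\begin{equation}\label{eq:proj}
X \cap Y^\delta\qquad\text{and}\qquad Y \cap X^\delta\,,
\end{equation}
so we can test it for emptiness and read off its extreme coordinates in constant time.
We process the pairs \((i, j)\) in lexicographic order, extending the long intersections
in~\eqref{eq:base} by one interval at a time.
Each pair then takes constant time, and at the last pair we report whether \(C_{m, n}\) has a
non-empty piece.
This completes the proof of the theorem of~\cite{source}.

\begin{theorem}\label{thm:main}
Given imprecise curves \(\U\) and \(\V\) in~1D with \(m\) and \(n\) vertices and a threshold
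\(\delta \geq 0\), the algorithm above decides whether \(\frmin(\U, \V) \leq \delta\) in time
\(\Theta(mn)\).
\end{theorem}

\subparagraph{Disconnected regions.}
We assumed that the uncertainty regions are intervals only to bound the running time.
Suppose that each is given as a sorted list of at most \(k\) disjoint closed intervals, which may be
single points.
On such lists, intersection and the operation \(X \mapsto X^\delta\) take linear time, and the
output has no more intervals than the inputs together.
So~\eqref{eq:proj} yields a record in time \(O(k)\) if \(i, j \geq 2\).
For the remaining \(m + n - 1\) pairs, the lists in~\eqref{eq:base} have \(O(k(m + n))\) intervals,
and a record takes time \(O(k(m + n))\).
Summing up gives the following.

\begin{corollary}\label{cor:unions}
If every uncertainty region of \(\U\) and \(\V\) is given as a sorted list of at most \(k\) disjoint
closed intervals, we can decide whether \(\frmin(\U, \V) \leq \delta\) in time \(O(k(m + n)^2)\).
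\end{corollary}

\end{document}
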